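\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{\bf\large Time periodic Navier-Stokes flow outside a periodically moving body:\\ a short existence proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
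\vspace*{-14mm}

\begin{abstract}
\noindent
We study the Navier-Stokes equations in an exterior domain of $\R^n$, $n\geq3$, whose boundary moves periodically. A recent theorem of Farwig and Tsuda asserts that a small force, bounded in time with values in a weighted $L^q$ space, produces a periodic solution whose second derivatives are bounded in time in weak $L^q$. We show that this theorem is false as stated, even for a boundary at rest and a continuous force with compact support. We then give a short proof of two corrected versions. Under the original hypotheses the theorem holds if, for the second derivatives and the pressure gradient only, boundedness in time is replaced by $L^r$-integrability with $r<\infty$. For forces that are H\"older continuous in time, with any exponent, the original conclusion holds in full. The proof needs only the classical Stokes theory without weights, one cut-off, and Stein's theorem on singular integrals with power weights.
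\end{abstract}

\section{Introduction}

Let $\Omega(t)\subset\R^n$, $n\geq3$, be exterior domains of class $C^3$ which depend $T$-periodically on time. Put $\Omega=\Omega(0)$ and $J=\R/T\mathbb Z$. We look for $T$-periodic solutions of
\begin{equation}\label{ns}
\partial_t v-\Delta v+v\cdot\nabla v+\nabla\pi=F,\quad \dv v=0\ \text{ in }\Omega(t),\qquad v=0\ \text{ on }\partial\Omega(t),
\end{equation}
in the setting of Farwig and Tsuda \cite{FT}. Throughout, a subscript $\ell$ on a Lebesgue, Lorentz or Sobolev space indicates the weight $\jp x^\ell=(1+|x|^2)^{\ell/2}$; for instance $\|w\|_{L^q_\ell}=\|\jp x^\ell w\|_{L^q}$. Given $n<q<\infty$, the motion is subject to the following conditions, which are contained in \cite[Assumption 1.1]{FT}.

\begin{assumption}\label{ass}
There are volume preserving $C^3$-diffeomorphisms $\phi(t):\overline\Omega\to\overline{\Omega(t)}$, $t\in J$, with $\phi(0)=\id$. For $1\leq 2k+|\alpha|\leq3$ the derivatives $\partial_t^k\partial_x^\alpha\phi$ are bounded and continuous, and
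\begin{equation}\label{phi}
\|\partial_t^k\partial_x^\alpha\phi(t)-\partial_t^k\partial_x^\alpha\phi(t')\|_Z\leq c_\phi|t-t'|^\mu,\qquad Z:=L^\infty_{n-1}(\Omega)\cap L^{q_1,1}_n(\Omega).
\end{equation}
Here $0<\mu\leq1$, $q_1<\infty$ and $\frac1{q_0}:=\frac1{q_1}+\frac1q<\frac1n$.
\end{assumption}

The substitution $u=(\nabla\phi)^{-1}v\circ\phi$, $p=\pi\circ\phi$ turns \eqref{ns} into the modified Navier-Stokes system
\begin{equation}\label{mns}
\begin{aligned}
\partial_tu-\Delta u+\nabla p&=f+L(u,p)+Q(u,u)-u\cdot\nabla u&&\text{in }\Omega\times J,\\
\dv u&=0,\qquad u|_{\partial\Omega}=0.
\end{aligned}
\end{equation}
The linear term $L$ and the bilinear term $Q$ are described in Subsect.~\ref{S2.3}; both vanish if $\phi=\id$. As in \cite{FT}, the letter $f$ denotes the transformed force. Equations are understood in the sense of distributions, and pressures with the same gradient are identified.

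For a periodic function $w$ let $w_s$ be its time mean and $w_\perp=w-w_s$ its purely oscillatory part. For solenoidal fields vanishing on $\partial\Omega$ and $2<r\leq\infty$, the spaces $X_s$ and $X_\perp^r$ are defined by the norms
\begin{align*}
\|(u_s,p_s)\|_{X_s}&=\|u_s\|_{L^\infty_{n-2}}+\|\nabla u_s\|_{L^\infty_{n-1}}+\|u_s\|_{W^{1,q}}+\|\nabla^2u_s\|_{L^{q,\infty}}+\|\nabla p_s\|_{L^{q,\infty}},\\
\|(u_\perp,p_\perp)\|_{X^r_\perp}&=\|u_\perp\|_{L^\infty(J;W^{1,q}_{n-1})}+\|\nabla^2u_\perp\|_{L^r(J;L^{q,\infty}_{n-1})}+\|\nabla p_\perp\|_{L^r(J;L^{q,\infty})}.
\end{align*}
We write $X^r=X_s\times X^r_\perp$. The solution space $X_s\times X_\perp$ of \cite{FT} is $X^\infty$, and the main result \cite[Theorem 1.2]{FT} is the following assertion.

\begin{quote}
{\bf (A)} Let $0<\delta<1-\frac nq$, $\ell=n-1+\delta$, and let Assumption \ref{ass} hold with small $c_\phi$. There are a closed ball $\mathcal B\subset X^\infty$ and $\epsilon_f>0$ such that \eqref{mns} has a unique solution in $\mathcal B$ whenever $\|f_s\|_{L^q_n}+\|f_\perp\|_{L^\infty(J;L^q_\ell)}\leq\epsilon_f$.
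\end{quote}

Our aim is a simple proof of this result. It cannot be achieved for (A) as it stands, because (A) is false.

\begin{thm}\label{counter}
Let $\phi=\id$, and let $n\geq3$, $q>n$, $\Omega$ and $T$ be arbitrary. There is a continuous vector field $f^0$ with compact support in $\Omega\times J$ such that for no $\epsilon\neq0$ does \eqref{mns} with $f=\epsilon f^0$ have a solution in $X^\infty$.
\end{thm}

The identity satisfies Assumption \ref{ass} with every $c_\phi>0$, and $\epsilon f^0$ satisfies the hypothesis of (A) for small $\epsilon$. Thus either the conclusion or the hypothesis of (A) has to be changed. Our main theorem covers both options.

\begin{thm}\label{main}
Let $n<q<\infty$, $0<\delta<1-\frac nq$, $\ell=n-1+\delta$ and $2<r<\infty$. There are $c_*,\epsilon_f,\rho>0$ with the following property. Suppose that Assumption \ref{ass} holds with $c_\phi\leq c_*$ and that
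\[
\|f\|:=\|f_s\|_{L^q_n}+\|f_\perp\|_{L^r(J;L^q_\ell)}\leq\epsilon_f .
\]

{\rm (i)} System \eqref{mns} has exactly one solution with $\|(u,p)\|_{X^r}\leq\rho$. It is a strong solution, and
\[
\|(u,p)\|_{X^r}+\|(\partial_tu,\nabla^2u,\nabla p)\|_{L^r(J;L^q_\ell)}\leq C\|f\|.
\]

{\rm (ii)} If moreover $f_\perp\in C^\theta(J;L^q_\ell)$ with $\frac1r<\theta\leq\mu$, then $\nabla^2u,\nabla p\in C(J;L^q_\ell)$ and
\[
\|(u,p)\|_{X^\infty}\leq C\big(\|f_s\|_{L^q_n}+\|f_\perp\|_{C^\theta(J;L^q_\ell)}\big).
\]
\end{thm}

\begin{cor}\label{cor}
For every $0<\theta\leq1$, assertion {\rm (A)} becomes true, with its conclusion unchanged, if $\|f_\perp\|_{L^\infty(J;L^q_\ell)}$ is replaced by $\|f_\perp\|_{C^\theta(J;L^q_\ell)}$.
\end{cor}

Part (i) applies to all forces admitted in (A). It yields all of (A) except the time exponent $\infty$ in the last two terms of the norm of $X_\perp^\infty$. In the space variable it yields more, namely strong $L^q$ norms with the larger weight $\ell$. The smallness thresholds depend on $r$, and in Corollary \ref{cor} on $\theta$. By Theorem \ref{counter}, one can neither take $r=\infty$ in (i) nor replace H\"older continuity by continuity in (ii).

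\medskip
In fixed exterior domains, periodic solutions were constructed by Kozono and Nakao \cite{KN} for $n\geq4$, by Yamazaki \cite{Ya} in weak $L^n$ spaces, and by Galdi and Sohr \cite{GaS} in classes with pointwise decay. The separate treatment of $u_s$ and $u_\perp$ in maximal regularity spaces goes back to Kyed \cite{Ky}. For bounded domains with moving boundary we refer to \cite{MT,FKTW,EKS}.

Apart from \cite{FT}, the closest work is that of Eiter and Shibata \cite[Theorem 4.1]{ES}, which builds on Eiter, Kyed and Shibata \cite{EKS}. They treat $n=3$, a deformation $\phi-\id$ with compact support, and forces in divergence form with pointwise decay; they also allow nonzero boundary values. We follow their general scheme, in which periodic maximal $L^r$-regularity is combined with pointwise bounds and the boundary motion is a small perturbation. Their linear theory uses $\mathcal R$-bounds, a transference principle and the time periodic fundamental solution. The argument in \cite{FT}, where the deformation need not have compact support, uses a Fredholm parametrix, weighted decay estimates of the Stokes semigroup, a Yamazaki type estimate, fractional domains, and the weighted $\mathcal H^\infty$-calculus of \cite{FT2}.

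\medskip
{\bf New approach:} We use none of these tools, nor any weighted theory of the Stokes operator in $\Omega$ such as \cite{FS}. The linear problem is first solved without weights. A cut-off then transfers the solution to $\R^n$, where the weighted estimates are elementary consequences of Stein's theorem and of the form of the stationary fundamental solution.

\medskip
{\bf Difficulties:} Assertion (A) contains a maximal regularity estimate in $L^\infty$ with respect to time. Such estimates are known to be exceptional, cf.\ Baillon \cite{Ba}. In \cite{FT} the bound for $\nabla^2u_\perp$ is drawn from Proposition 4.4 of that paper. This proposition concerns data that either contain a factor vanishing at the singular time or have one spatial derivative, and $f_\perp$ is of neither type. Our counterexample uses the lacunary mechanism familiar from the failure of $L^\infty$-maximal regularity, and applies it directly to the nonlinear equation.

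\medskip
{\bf Details of the strategy:}

(1) {\em Stationary part.} We measure data in a single norm which requires decay like $|x|^{-n}$ in the mean and bounded integrals over balls. It covers $f_s$, the perturbation terms and the convective term, which is critical for $n=3$. The resulting potential estimate is a variant of the usual one for data in divergence form, cf.\ \cite{NP,EKS}.

(2) {\em Purely oscillatory part.} We periodize the solution of an initial value problem. As in \cite{FT}, the vanishing mean of the data gains one power of $t$ in the decay of the semigroup.

(3) {\em Nonlinear problem.} All terms are estimated by H\"older's inequality, without splitting them into stationary and oscillatory parts.

(4) {\em Regularity in time.} We compare the solution with its time translates, in the spirit of Angenent's parameter trick \cite{An}. Thus part (ii) needs no further linear theory.

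\medskip
Sect.~2 collects notation and the classical results that we use. Sect.~3 and Sect.~4 treat the two parts of the linear problem. Theorem \ref{main} and Corollary \ref{cor} are proved in Sect.~5. The proof of Theorem \ref{counter} in Sect.~6 is independent of the other sections.

\section{Preliminaries}

\subsection{Notation and function spaces}\label{S2.1}

The measure on $J$ has total mass one, and $\tau_hw=w(\cdot+h)$ is translation in time. Mixed norms are taken of measurable functions of $(x,t)$. Data on $\Omega$ are extended by zero to $\R^n$. We fix $R_0$ with $\R^n\setminus\Omega\subset B_{R_0}$ and put $\Omega'=\Omega\cap B_{R_0+1}$. We also fix $2<r<\infty$. In the linear theory, $(q,\ell)$ is any pair with
\begin{equation}\label{adm}
n<q<\infty,\qquad n-1\leq\ell<\frac n{q'}=n-\frac nq .
\end{equation}

The pointwise size of a velocity field is measured by
\[
|u|_*=\|u_s\|_{L^\infty_{n-2}}+\|u_\perp\|_{L^\infty(J;L^\infty_{n-1})}+\|\nabla u\|_{L^r(J;L^\infty_{n-1})}.
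\]
On bounded sets $L^{q,\infty}\subset L^\sigma$ for $n<\sigma<q$. Hence Sobolev's embedding, applied on $\Omega'$ and on unit balls, gives $\|w\|_{L^\infty_{n-1}}\leq C(\|w\|_{L^q_{n-1}}+\|\nabla w\|_{L^{q,\infty}_{n-1}})$. Taking $w=u_\perp(t)$ and $w=\nabla u_\perp(t)$ we obtain
\begin{equation}\label{star}
|u|_*\leq C\|(u,p)\|_{X^r}.
\end{equation}

For time independent data we set
\[
[g]=\sup_{R>0}\Big((1+R)^{n/q'}\|g\|_{L^q(|x|>R)}+\Big|\int_{|x|<R}g\dd x\Big|\Big).
\]
The data space $\cY=\cY_{q,\ell}$ and the solution space $\cX=\cX_{q,\ell}$ are defined by the norms
\begin{align*}
\|g\|_{\cY}&=\|g\|_{L^r(J;L^q_\ell)}+[g_s],\\
\|(u,p)\|_{\cX}&=|u|_*+\|u_\perp\|_{L^\infty(J;W^{1,q}_\ell)}+\|(\partial_tu,\nabla^2u,\nabla p)\|_{L^r(J;L^q_\ell)},
\end{align*}
where again $\dv u=0$ and $u|_{\partial\Omega}=0$. Then $\cX$ is a Banach space, and $\cX\hookrightarrow X^r$ because $L^\infty_1\subset L^q$.

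\begin{lem}\label{bracket}
{\rm (i)} We have $\int_{R<|x|<2R}|g|\dd x\leq C[g]$ for all $R>0$, and $\|g\|_{L^q_\ell}+\|g\|_{L^\sigma}\leq C_\sigma[g]$ for $1<\sigma\leq q$.

{\rm (ii)} We have $[g]\leq C\|g\|_{L^q_n}$, and therefore $\|g\|_\cY\leq C\|g\|_{L^r(J;L^q_n)}$.

{\rm (iii)} If $G\in W^{1,\infty}(\Omega)$ vanishes on $\partial\Omega$, then $[\dv G]\leq C(\|\dv G\|_{L^\infty_n}+\|G\|_{L^\infty_{n-1}})$.
\end{lem}

\begin{proof}
(i) Clearly $\|g\|_{L^q}\leq[g]$. By H\"older's inequality, $\|g\|_{L^\sigma(R<|x|<2R)}\leq CR^{n/\sigma-n}[g]$ for $1\leq\sigma\leq q$. Take $\sigma=1$ for the first claim. For the second, sum over $R=1,2,4,\dots$ and use $\ell<n/q'$.

(ii) This follows from $\|g\|_{L^q(|x|>R)}\leq C(1+R)^{-n}\|g\|_{L^q_n}$ and $L^q_n\subset L^1$.

(iii) We have $\|\jp x^{-n}\|_{L^q(|x|>R)}\leq C(1+R)^{-n/q'}$. The zero extension of $G$ is Lipschitz, so Gauss' theorem bounds $|\int_{|x|<R}\dv G\dd x|$ by $\int_{|x|=R}|G|\leq C\|G\|_{L^\infty_{n-1}}$.
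\end{proof}

The next lemma is the Nikolskii embedding, cf.\ \cite{Si}.

\begin{lem}\label{nik}
Let $E$ be a Banach space, $\frac1r<\theta\leq1$ and $w\in L^r(J;E)$. Assume that $\|\tau_hw-w\|_{L^r(J;E)}\leq Mh^\theta$ for $0<h\leq T$. Then $w\in C(J;E)$ and $\|w\|_{L^\infty(J;E)}\leq C(\|w\|_{L^r(J;E)}+M)$.
\end{lem}

\begin{proof}
The averages $w_h(t)=\frac1h\int_t^{t+h}w$ are continuous and tend to $w$ in $L^r$ as $h\to0$. By H\"older's inequality, $w_{2h}(t)-w_h(t)=\frac1{2h}\int_t^{t+h}(\tau_hw-w)$ has norm at most $CMh^{\theta-1/r}$. Sum over $h=T/2,T/4,\dots$ and note that $w_T=w_s$.
\end{proof}

\subsection{Classical results on the Stokes equations}\label{S2.2}

We use the following four facts. The first three involve no weights.

\medskip\noindent
{\bf (S1)} The Helmholtz projection $\PP$ onto $L^q_\sigma(\Omega)$ is bounded on $L^q(\Omega)$, and $I-\PP$ maps into gradients. Let $A=-\PP\Delta$ with $D(A)=W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$. Then $-A$ generates a bounded analytic semigroup on $E=L^q_\sigma(\Omega)$, see \cite{BS}. Moreover, $A$ has maximal $L^r$-regularity on bounded intervals, see \cite{GS,GHHS}: for $T'<\infty$ the solution of $v'+Av=g$, $v(0)=0$, satisfies
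\[
\|v\|_{W^{1,r}(0,T';E)}+\|v\|_{L^r(0,T';D(A))}\leq C_{T'}\|g\|_{L^r(0,T';E)}.
\]
The operator $A=-\Delta$ on $E=L^q(\R^n)$, with $D(A)=W^{2,q}(\R^n)$, has the same two properties.

\medskip\noindent
{\bf (S2)} Let $V$ be the Hilbert space of solenoidal fields $u\in L^{2n/(n-2)}(\Omega)$ with $\nabla u\in L^2$ and $u|_{\partial\Omega}=0$, normed by $\|\nabla u\|_{L^2}$. Solenoidal test functions are dense in $V$, and they are dense in $V\cap L^2$ for the $W^{1,2}$ norm \cite[Sect.~III.4, III.5]{Ga}. If $u\in V$ is a weak solution of the stationary Stokes system with right-hand side $g\in L^q(\Omega)$, then $u$ and its pressure satisfy the local estimate \cite[Sect.~IV.4, IV.5, V.1]{Ga}
\[
\|u\|_{W^{2,q}(\Omega')}+\|\nabla p\|_{L^q(\Omega')}\leq C(\|g\|_{L^q}+\|\nabla u\|_{L^2}).
\]

\noindent
{\bf (S3)} On the annulus $D=\{R_0<|x|<R_0+1\}$ there is a linear operator $\BB$ (Bogovski\u\i) with $\dv\BB w=w$ whenever $\int_Dw=0$. On such functions it is bounded from $L^q(D)$ to $W^{1,q}_0(D)$ and from $W^{1,q}_0(D)$ to $W^{2,q}_0(D)$, see \cite[Sect.~III.3]{Ga}.

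\medskip\noindent
{\bf (S4)} A Fourier multiplier which is homogeneous of degree $0$ and smooth on $\R^n\setminus\{0\}$ is bounded on $L^q(\R^n)$ with the weight $|x|^\ell$ if $-\frac nq<\ell<\frac n{q'}$, see Stein \cite{St}. Since $\jp x^\ell\sim1+|x|^\ell$ for $\ell\geq0$, it is bounded on $L^q_\ell(\R^n)$ under \eqref{adm}.

\subsection{The transformed equations}\label{S2.3}

Let $M=\nabla\phi$ be the Jacobian matrix and $\widetilde\nabla=M^{-\top}\nabla$. Since $\det M=1$, the field $u=M^{-1}v\circ\phi$ is solenoidal if and only if $v$ is, cf.\ \cite{Sa}. By the chain rule the momentum equation in \eqref{ns} becomes
\[
M^{-1}\Big(\partial_t(Mu)-(M^{-1}\partial_t\phi)\cdot\nabla(Mu)-\widetilde\nabla\cdot\widetilde\nabla(Mu)+u\cdot\nabla(Mu)+\widetilde\nabla p\Big)=M^{-1}F\circ\phi=:f .
\]
This is \eqref{mns} with
\begin{equation}\label{LQ}
L(u,p)=\sum_{|\alpha|\leq2}a_\alpha\partial^\alpha u+b\nabla p,\qquad Q(u,w)=\sum_{|\beta|\leq1}c_\beta(u,\partial^\beta w),
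\end{equation}
where $a_\alpha(x,t)$ and $b(x,t)$ are matrices and $c_\beta(x,t)$ are bilinear maps. The entries of $M^{-1}$ are polynomials in those of $M$. Hence every coefficient in \eqref{LQ} is a polynomial without constant term in the components of
\[
d=(\nabla\phi-I,\ \nabla^2\phi,\ \nabla^3\phi,\ \partial_t\phi,\ \partial_t\nabla\phi).
\]
In \cite{FT} the convective term is written as $u\cdot(M^{-1}M^{-\top}\nabla)u$. The system in that form has the same structure, so all our results apply to either form.

The first three entries of $d$ vanish at $t=0$, and the last two have time mean zero. Thus \eqref{phi} gives $\|d(t)\|_Z\leq Cc_\phi$. We always assume $c_\phi\leq1$. Then each coefficient $a$ in \eqref{LQ} satisfies $|a|\leq C|d|$ and $|\tau_ha-a|\leq C|\tau_hd-d|$ pointwise, whence
\begin{equation}\label{coef}
\sup_t\|a(t)\|_Z\leq Cc_\phi,\qquad\sup_t\|a(t+h)-a(t)\|_Z\leq Cc_\phi h^\mu .
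\end{equation}

\subsection{Reduction to the whole space}\label{S2.4}

The linear problem behind \eqref{mns} is
\begin{equation}\label{stokes}
\partial_tu-\Delta u+\nabla p=g,\quad\dv u=0\ \text{ in }\Omega\times J,\qquad u|_{\partial\Omega}=0.
\end{equation}
Fix a smooth function $\chi$ with $\chi=0$ near $\overline{B_{R_0}}$ and $\chi=1$ near $\R^n\setminus B_{R_0+1}$. Given a strong solution of \eqref{stokes}, normalize the pressure by $\int_Dp\dd x=0$ and apply the standard cut-off
\[
\tilde u=\chi u-\BB(\nabla\chi\cdot u),\qquad\tilde p=\chi p .
\]
This is well defined, since $\int_D\nabla\chi\cdot u\dd x$ is the flux of $u$ through $\partial B_{R_0+1}$, which vanishes. We have $(\tilde u,\tilde p)=(u,p)$ in $\Omega\setminus\Omega'$, and
\begin{equation}\label{whole}
\partial_t\tilde u-\Delta\tilde u+\nabla\tilde p=\tilde g,\quad\dv\tilde u=0\ \text{ in }\R^n\times J,
\end{equation}
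where $\tilde g=\chi g-2\nabla\chi\cdot\nabla u-(\Delta\chi)u+p\nabla\chi-\BB(\nabla\chi\cdot\partial_tu)+\Delta\BB(\nabla\chi\cdot u)$. The difference $\tilde g-g$ is supported in $\overline{B_{R_0+1}}$. So (S3) and Poincar\'e's inequality give, for a.e.\ $t$,
\begin{equation}\label{cut}
\|\tilde g-g\|_{L^q_n(\R^n)}\leq C\|(g,u,\nabla u,\partial_tu,\nabla p)\|_{L^q(\Omega')}.
\end{equation}

\section{Analysis of the Stationary Part}

\begin{prop}\label{stat}
Let $g$ be independent of time with $[g]<\infty$. Then \eqref{stokes} has a time independent solution such that
\[
\|u\|_{L^\infty_{n-2}}+\|\nabla u\|_{L^\infty_{n-1}}+\|(\nabla^2u,\nabla p)\|_{L^q_\ell}\leq C[g].
\]
\end{prop}

The pointwise bounds come from the following potential estimate.

\begin{lem}\label{pot}
Let $K\in C^1(\R^n\setminus\{0\})$ be homogeneous of degree $-j$, where $0<j\leq n-1$. Then $\|K*g\|_{L^\infty_j(\R^n)}\leq C[g]$.
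\end{lem}

\begin{proof}
Fix $x$, put $R=\jp x$, and split $\int K(x-y)g(y)\dd y$ into three parts.

For $|y|>2R$ we have $|K(x-y)|\leq C|y|^{-j}$. Summing Lemma \ref{bracket} (i) over dyadic annuli bounds this part by $CR^{-j}[g]$.

Since $q>n$, we have $jq'<n$. By H\"older's inequality the part $\frac{|x|}2<|y|<2R$ is at most
\[
\|K\|_{L^{q'}(B_{3R})}\|g\|_{L^q(|y|>|x|/2)}\leq CR^{n/q'-j}R^{-n/q'}[g]=CR^{-j}[g].
\]

It remains to consider $|y|<\frac{|x|}2$. If $|x|\leq1$, H\"older's inequality bounds this part by $C\|g\|_{L^q}\leq C[g]$. If $|x|>1$, we use $|K(x-y)-K(x)|\leq C|y||x|^{-j-1}$ and obtain the bound
\[
|K(x)|\,\Big|\int_{|y|<|x|/2}g\dd y\Big|+C|x|^{-j-1}\int_{|y|<|x|/2}|y||g|\dd y\leq C|x|^{-j}[g].
\]
Here the last integral was again summed over dyadic annuli.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stat}]
By Lemma \ref{bracket} (i), $\|g\|_{L^{2n/(n+2)}}\leq C[g]$. The Riesz representation theorem therefore gives a weak solution $u\in V$ with $\|\nabla u\|_{L^2}\leq C[g]$. By (S2) and Sobolev's embedding the asserted estimate holds on $\Omega'$. Then \eqref{cut} and Lemma \ref{bracket} (ii) give $[\tilde g]\leq C[g]$.

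Let $(\Gamma,\Pi)$ be the fundamental solution of the stationary Stokes system \cite[Sect.~IV.2]{Ga}, and put $(w,\varpi)=(\Gamma*\tilde g,\Pi*\tilde g)$. The kernels $\Gamma$ and $\nabla\Gamma$ are homogeneous of degrees $2-n$ and $1-n$. The functions $\nabla^2w$ and $\nabla\varpi$ arise from $\tilde g$ by multipliers as in (S4). Hence Lemma \ref{pot}, (S4) and Lemma \ref{bracket} (i) show that $(w,\varpi)$ satisfies the asserted estimate on $\R^n$.

By \eqref{whole}, $\tilde u-w$ solves the homogeneous Stokes system in $\R^n$ and is thus biharmonic. It belongs to $L^{2n/(n-2)}$, so it vanishes by Liouville's theorem. Consequently $(u,\nabla p)=(w,\nabla\varpi)$ in $\Omega\setminus\Omega'$.
\end{proof}

\section{Analysis of the Oscillatory Part}

\begin{prop}\label{osc}
Let $g\in L^r(J;L^q_\ell)$ with $g_s=0$. Then \eqref{stokes} has a solution with $u_s=0$ and
\begin{equation}\label{oscest}
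\|(u,\nabla u,\nabla^2u,\partial_tu,\nabla p)\|_{L^r(J;L^q_\ell)}+\|u\|_{L^\infty(J;W^{1,q}_\ell)}\leq C\|g\|_{L^r(J;L^q_\ell)}.
\end{equation}
\end{prop}

We first solve the problem without weights. Results of this kind are known, see \cite{Ky,EKS}; the following direct argument works in every dimension.

\begin{lem}\label{per}
Let $(A,E)$ be one of the two pairs in {\rm (S1)}, and let $\EE=W^{1,r}(J;E)\cap L^r(J;D(A))$. For $g\in L^r(J;E)$ with $g_s=0$ there is exactly one $u\in\EE$ with $u_s=0$ and $u'+Au=g$. It satisfies $\|u\|_\EE\leq C\|g\|_{L^r(J;E)}$.
\end{lem}

\begin{proof}
Uniqueness follows by taking Fourier coefficients, since $i\lambda+A$ is injective for real $\lambda\neq0$.

For existence we may assume $\|g\|_{L^r(J;E)}=1$. Let $v$ solve $v'+Av=1_{(0,T)}\,g$ on $(0,\infty)$ with $v(0)=0$. By (S1), $v$ is bounded in the maximal regularity norm on $(0,2T)$. For $t\geq2T$ the condition $g_s=0$ gives
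\[
v(t)=\int_0^T\big(e^{-(t-\tau)A}-e^{-tA}\big)g(\tau)\dd\tau .
\]
Since $\|A^je^{-tA}\|\leq Ct^{-j}$ for $j=1,2$, we get $\|v(t)\|\leq Ct^{-1}$ and $\|v'(t)\|=\|Av(t)\|\leq Ct^{-2}$. Now put
\[
u=\sum_{k=0}^\infty v_k,\qquad v_k(t)=v(t+kT)-\frac1T\int_0^Tv(\tau+kT)\dd\tau,\quad0\leq t\leq T .
\]
For $k\geq2$ the functions $v_k'$ and $Av_k$ are bounded by $Ck^{-2}$, and so is $v_k$, because it has mean zero. Thus the series converges in $W^{1,r}(0,T;E)\cap L^r(0,T;D(A))$, with the required bound, and $u$ has mean zero. By telescoping, $u(T)-u(0)=\lim_kv(kT)=0$, so $u\in\EE$. Finally, $u'+Au-g$ is constant in time and has mean zero, hence it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Assume $\|g\|_{L^r(J;L^q_\ell)}=1$. Apply Lemma \ref{per} to the Stokes operator and $\PP g$, and put $\nabla p=(I-\PP)(g+\Delta u)$. This solves \eqref{stokes} and bounds the first term of \eqref{oscest} without the weight. It remains to estimate $(\tilde u,\tilde p)$ with the weight.

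By \eqref{cut}, $\tilde g$ is bounded in $L^r(J;L^q_\ell(\R^n))$. In \eqref{whole} all terms belong to $L^r(J;L^q)$ and $\partial_t\tilde u-\Delta\tilde u$ is solenoidal. Hence $\nabla\tilde p=\nabla\Delta^{-1}\dv\tilde g$. By (S4), both $\nabla\tilde p$ and
\[
G:=\tilde g-\nabla\tilde p=\partial_t\tilde u-\Delta\tilde u
\]
are bounded in $L^r(J;L^q_\ell(\R^n))$.

For $0<\eta<\kappa\leq1$ consider the bounded weight $m=\jp{\kappa x}^\ell\jp{\eta x}^{-\ell}$. It satisfies $m\leq\jp x^\ell$ and $|\nabla m|+|\nabla^2m|\leq C\kappa m$, with $C$ independent of $\kappa$ and $\eta$. The function $w=m\tilde u$ has mean zero, belongs to the space $\EE$ of the Laplacian on $\R^n$, and
\[
|\partial_tw-\Delta w|=|mG-2\nabla m\cdot\nabla\tilde u-(\Delta m)\tilde u|\leq\jp x^\ell|G|+C\kappa(|w|+|\nabla w|).
\]
Lemma \ref{per} gives $\|w\|_\EE\leq C+C\kappa\|w\|_\EE$. Fix $\kappa$ so small that the last term is absorbed. Then $m\,(\tilde u,\nabla\tilde u,\nabla^2\tilde u,\partial_t\tilde u)$ is bounded in $L^r(J;L^q)$, uniformly in $\eta$. Letting $\eta\to0$ we obtain the bound for the first term of \eqref{oscest}.

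For the second term let $z=\jp x^\ell u$. Then $\|\tau_hz-z\|_{L^r(J;L^q)}\leq Ch$ and $\|\tau_hz-z\|_{L^r(J;W^{2,q})}\leq C$. By interpolation, $\|\tau_hz-z\|_{L^r(J;W^{1,q})}\leq Ch^{1/2}$. As $r>2$, Lemma \ref{nik} applies with $\theta=\frac12$.
\end{proof}

We now combine the two parts.

\begin{prop}\label{lin}
There is a bounded linear operator $S:\cY\to\cX$ such that $Sg$ solves \eqref{stokes}. For $g\in\cY$, every solution of \eqref{stokes} with $|u|_*<\infty$ equals $Sg$.
\end{prop}

\begin{proof}
Add the solutions given by Proposition \ref{stat} for $g_s$ and by Proposition \ref{osc} for $g_\perp$. Since $W^{1,q}_\ell\subset L^\infty_{n-1}$, the sum is bounded in $\cX$ by $C\|g\|_\cY$.

It remains to prove uniqueness, which also implies linearity. Let $g=0$ and $|u|_*<\infty$, and let $u_k$ be the Fourier coefficients of $u$ in time. As $L^\infty_{n-1}\subset L^2$ and $L^\infty_{n-2}\subset L^{2n/(n-2)}$, we have $u_0\in V$ and $u_k\in V\cap L^2$ for $k\neq0$. For solenoidal test functions $\varphi$,
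\[
\tfrac{2\pi ik}T(u_k,\varphi)+(\nabla u_k,\nabla\varphi)=0 .
\]
By (S2) we may take $\varphi=u_k$. The real part gives $\nabla u_k=0$. Hence $u=0$ and $\nabla p=0$.
\end{proof}

\section{Nonlinear Estimates}

Now let $q$ and $\ell$ be as in Theorem \ref{main}, and let $q_0$ be as in Assumption \ref{ass}. Both $(q,\ell)$ and $(q_0,n-1)$ satisfy \eqref{adm}. We denote the corresponding objects by $\cX,\cY,S$ and $\cX_0,\cY_0,S_0$. The second pair is needed only for uniqueness.

\begin{prop}\label{nonlin}
Let $L$ and $Q$ be of the form \eqref{LQ}, with any coefficients satisfying $\sup_t\|a(t)\|_Z\leq\gamma$. Let $U=(u,p)$, and let $u,w$ be solenoidal and vanish on $\partial\Omega$. Then
\begin{equation}\label{n1}
\|u\cdot\nabla w\|_\cY\leq C|u|_*|w|_*,\qquad\|Q(u,w)\|_\cY\leq C\gamma|u|_*|w|_*,\qquad\|LU\|_\cY\leq C\gamma\|U\|_\cX .
\end{equation}
The same estimates hold with $\cX_0,\cY_0$ in place of $\cX,\cY$. In addition,
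\begin{equation}\label{n2}
\|LU\|_{\cY_0}\leq C\gamma\|U\|_{X^r}.
\end{equation}
\end{prop}

\begin{proof}
Let $(\sigma,\nu)$ be either of the two pairs. Since $n\geq3$,
\[
\|u\cdot\nabla w\|_{L^r(J;L^\infty_n)}+\|w\otimes u\|_{L^\infty(J;L^\infty_{n-1})}\leq C|u|_*|w|_* .
\]
Moreover, $L^\infty_n\subset L^\sigma_\nu$ and $(u\cdot\nabla w)_s=\dv(w\otimes u)_s$. So the first estimate follows from Lemma \ref{bracket} (iii).

By Lemma \ref{bracket} (ii) it suffices to bound all other terms in $L^r(J;L^\sigma_n)$. H\"older's inequality in Lorentz spaces \cite{ON} gives, for every coefficient $a$,
\begin{equation}\label{hol}
\|az\|_{L^{q_0}_n}\leq C\gamma\|z\|_{L^{q,\infty}}.
\end{equation}
With $z=\jp x^{-1}$ this shows $\|a\|_{L^{q_0}_{n-1}}\leq C\gamma$. Since also $\|a\|_{L^\infty_{n-1}}\leq\gamma$ and $\sigma\geq q_0$, we get $\|a\|_{L^\sigma_{n-1}}\leq C\gamma$. Therefore
\[
\|az\|_{L^\sigma_n}\leq C\gamma\|z\|_{L^\infty_1}\qquad\text{and}\qquad\|az\|_{L^\sigma_n}\leq\gamma\|z\|_{L^\sigma_\nu}.
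\]
Use the first inequality for $z=u,\ \nabla u,\ u\otimes w,\ u\otimes\nabla w$ and the second for $z=\nabla^2u,\ \nabla p$. This proves \eqref{n1} for both pairs. For \eqref{n2}, estimate the terms with $\nabla^2u$ and $\nabla p$ by \eqref{hol} instead, and recall \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $U=(u,p)$, $W=(w,\varpi)$ and $N(U)=LU+Q(u,u)-u\cdot\nabla u$. By \eqref{coef} and Propositions \ref{lin} and \ref{nonlin}, we have
\[
\|S(N(U)-N(W))\|_\cX\leq C(c_\phi+|u|_*+|w|_*)\|U-W\|_\cX
\]
whenever the right-hand side is finite, and likewise for $S_0$ and $\cX_0$. Hence we can fix $c_*\leq1$ and $\rho_0>0$ such that $c_\phi\leq c_*$ and $|u|_*,|w|_*\leq\rho_0$ imply
\begin{equation}\label{contr}
\begin{aligned}
\|S(N(U)-N(W))\|_\cX&\leq\tfrac12\|U-W\|_\cX&&\text{if }U-W\in\cX,\\
\|S_0(N(U)-N(W))\|_{\cX_0}&\leq\tfrac12\|U-W\|_{\cX_0}&&\text{if }U-W\in\cX_0.
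\end{aligned}
\end{equation}
By \eqref{star} we can also fix $\rho>0$ such that $\|U\|_{X^r}\leq\rho$ implies $|u|_*\leq\rho_0$.

\smallskip
{\em Existence.} Lemma \ref{bracket} (ii) gives $\|Sf\|_\cX\leq C\|f\|$, which is at most $\rho_0/2$ for small $\epsilon_f$. By \eqref{contr} and $N(0)=0$, the map $U\mapsto Sf+SN(U)$ is a contraction of the closed ball of radius $\rho_0$ in $\cX$ into itself. Its fixed point $U$ solves \eqref{mns} and satisfies $\|U\|_\cX\leq2\|Sf\|_\cX\leq C\|f\|$. Since $\cX\hookrightarrow X^r$, this is the estimate in (i). After decreasing $\epsilon_f$ we have $\|U\|_{X^r}\leq\rho$.

\smallskip
{\em Uniqueness.} Let $W$ be any solution with $\|W\|_{X^r}\leq\rho$. By \eqref{n1} and \eqref{n2}, the function $g=N(U)-N(W)$ belongs to $\cY_0$. The difference $U-W$ solves \eqref{stokes} with this right-hand side, and $|u-w|_*<\infty$. Thus $U-W=S_0g\in\cX_0$ by Proposition \ref{lin}, and the second line of \eqref{contr} gives $U=W$. This proves (i).

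\smallskip
{\em Regularity in time.} Let $0<h\leq T$, and let $N_h$ be defined like $N$, with every coefficient $a$ replaced by $\tau_ha$. The translate $\tau_hU$ has the same norm in $\cX$ as $U$ and solves \eqref{stokes} with right-hand side $\tau_hf+N_h(\tau_hU)$. By Proposition \ref{lin},
\[
\tau_hU-U=S(\tau_hf-f)+S\big(N_h(\tau_hU)-N(\tau_hU)\big)+S\big(N(\tau_hU)-N(U)\big).
\]
The function $\tau_hf-f=\tau_hf_\perp-f_\perp$ has mean zero, so the first term is bounded in $\cX$ by $Ch^\theta\|f_\perp\|_{C^\theta(J;L^q_\ell)}$. The second term involves only the coefficients $\tau_ha-a$. By \eqref{coef} and \eqref{n1} with $\gamma=Ch^\mu$, it is bounded by $Ch^\mu\|U\|_\cX$. The third term is absorbed by \eqref{contr}. As $\theta\leq\mu$, we arrive at
\[
\|\tau_hU-U\|_\cX\leq Ch^\theta\big(\|f_s\|_{L^q_n}+\|f_\perp\|_{C^\theta(J;L^q_\ell)}\big).
\]
Lemma \ref{nik}, applied to $(\nabla^2u,\nabla p)$ with $E=L^q_\ell$, shows that these functions belong to $C(J;L^q_\ell)$ and obey the bound in (ii). The other terms in the norm of $X^\infty$ are controlled by (i).
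\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may decrease $\theta$ so that $\theta\leq\mu$. Apply Theorem \ref{main} with some $r>\max(2,1/\theta)$, and let $\mathcal B$ be the closed ball of radius $\rho$ about $0$ in $X^\infty$. If $\|f_s\|_{L^q_n}+\|f_\perp\|_{C^\theta(J;L^q_\ell)}$ is small, the solution lies in $\mathcal B$ by (ii). It is unique there by (i), since $\|\cdot\|_{X^r}\leq\|\cdot\|_{X^\infty}$.
\end{proof}

\section{A Counterexample for Bounded Forces}

The force below oscillates in space with frequency $2^k$ during a time interval of length about $4^{-k}$ just before $t=0$. Each of these oscillations is still visible in $\nabla^2u$ at $t=0$, and together they violate Bessel's inequality.

\begin{proof}[Proof of Theorem \ref{counter}]
Choose a real function $\zeta\in C_0^\infty(\Omega)$ with $\int\zeta^2=1$, a function $0\leq\psi\in C_0^\infty((\frac14,1))$ with $\psi\not\equiv0$, and $k_0\geq1$ with $4^{-k_0}<T$. For $k\geq k_0$ let $\psi_k$ be the $T$-periodic function which equals $\psi(-4^kt)$ for $-T<t\leq0$. With the second unit vector $e_2$, put
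\[
f^0(x,t)=\zeta(x)\sum_{k\geq k_0}\frac{\psi_k(t)}{\sqrt k}\cos(2^kx_1)\,e_2 .
\]
The functions $\psi_k$ have disjoint supports, so the series converges uniformly. Thus $f^0$ is continuous and has compact support in $\Omega\times J$.

Suppose that $(u,p)\in X^\infty$ solves \eqref{mns} with $\phi=\id$ and $f=\epsilon f^0$, $\epsilon\neq0$. Let $O\Subset\Omega$ be a smooth bounded neighborhood of $\supp\zeta$. As $q>n\geq3$, the function $u$ is essentially bounded in time with values in $W^{2,2}(O)\cap W^{1,\infty}(O)$. Hence
\begin{align*}
\omega&:=\partial_1u_2-\partial_2u_1\in L^\infty(J;W^{1,2}(O)),\\
G&:=\partial_1(u\cdot\nabla u_2)-\partial_2(u\cdot\nabla u_1)\in L^\infty(J;L^2(O)),
\end{align*}
and $\partial_t\omega-\Delta\omega=\partial_1f_2-G$. For $k\geq k_0$ let $\lambda=2^k$ and
\[
y_k(t)=\int\omega(x,t)\,\zeta(x)\,e^{-i\lambda x_1}\dd x .
\]
Testing the equation for $\omega$ with $\zeta e^{-i\lambda x_1}$ gives
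\begin{equation}\label{ode}
y_k'+\lambda^2y_k=i\lambda\int f_2\,\zeta e^{-i\lambda x_1}\dd x+\int\big(\omega\Delta\zeta-2i\lambda\,\omega\,\partial_1\zeta-f_2\,\partial_1\zeta-G\zeta\big)e^{-i\lambda x_1}\dd x .
\end{equation}
In particular, $y_k$ has a Lipschitz continuous representative, which we use from now on.

In the following, $O(1)$ denotes terms bounded uniformly in $k$ and a.e.\ $t$. The last integral in \eqref{ode} is $O(1)$, because an integration by parts turns $i\lambda\,\omega\,\partial_1\zeta$ into $\partial_1(\omega\,\partial_1\zeta)$. In the first integral at most one term of the series for $f^0$, say the $j$th, is nonzero at any given time, and
\[
\cos(2^jx_1)e^{-i\lambda x_1}=\tfrac12\big(e^{i(2^j-\lambda)x_1}+e^{-i(2^j+\lambda)x_1}\big).
\]
Except for the frequency $2^j-\lambda=0$ when $j=k$, all frequencies here have modulus at least $\lambda/2$. Their integrals against $\zeta^2$ are therefore bounded by $C/\lambda$. We conclude that
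\[
y_k'+\lambda^2y_k=\frac{i\epsilon\lambda}{2\sqrt k}\,\psi_k+O(1).
\]
Since $y_k$ is periodic, $y_k(0)=\int_0^\infty e^{-\lambda^2\tau}(y_k'+\lambda^2y_k)(-\tau)\dd\tau$. As $\psi_k\geq0$, it follows that
\[
2^k|y_k(0)|\geq\frac{|\epsilon|}{2\sqrt k}\int_0^1e^{-\tau}\psi(\tau)\dd\tau-C2^{-k},
\qquad\text{hence}\qquad\sum_{k\geq k_0}4^k|y_k(0)|^2=\infty .
\]

On the other hand, $i2^ky_k(t)=\int\partial_1(\zeta\omega(t))\,e^{-i2^kx_1}\dd x$ for a.e.\ $t$. The functions $e^{i2^kx_1}$ are orthogonal on a cube which contains $O$ and whose side length is a multiple of $2\pi$. Bessel's inequality thus gives, for every $k_1\geq k_0$ and a.e.\ $t$,
\[
\sum_{k=k_0}^{k_1}4^k|y_k(t)|^2\leq C\|\omega\|^2_{L^\infty(J;W^{1,2}(O))},
\]
with $C$ independent of $k_1$. The left-hand side is continuous in $t$, so the bound also holds at $t=0$. Letting $k_1\to\infty$ we reach a contradiction.
\end{proof}

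\end{document}
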